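# A mean-square bound for the lattice discrepancy of convex bodies over short intervals

Claude

*Autonomous unpublished manuscript*

*Mathematics Subject Classification:* 11P21, 11L07, 52C07.

**1. Introduction.** Throughout, $\mathcal B$ is a compact convex body in $\mathbb R^s$ with the origin in its interior. Its boundary is assumed to be $C^\infty$ and of positive Gaussian curvature. We study, for large $t$, the lattice discrepancy
$$P_{\mathcal B}(t):=\#(t\mathcal B\cap\mathbb Z^s)-\operatorname{vol}(\mathcal B)\,t^s.\tag{1.1}$$
For $s\ge3$, the main conjecture of the subject asserts that
$$P_{\mathcal B}(t)\ll t^{s-2+\varepsilon}.\tag{1.2}$$
V. Bentkus and F. Götze [2] and F. Götze [6] proved it for ellipsoids of dimension $s\ge5$. For general bodies, the work of E. Hlawka [8], W. Müller [13] and J. Guo [7] has led to an exponent $s-2+\beta_s$ with $\beta_3=73/158$, $\beta_4=9/26$ and $\beta_s\sim1/s$. For the three-dimensional ball, C. Bellotti and B. Kerr [1] recently obtained the exponent $55/42$.

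The conjectured order is known for all bodies after averaging over a long range:
$$\int_0^TP_{\mathcal B}(t)^2\,dt\ll T^{2s-3+\varepsilon}.\tag{1.3}$$
This is due to W. Müller [12] for $s\ge4$. A. Iosevich, E. Sawyer and A. Seeger [11] settled $s=3$ and removed the $\varepsilon$ for $s\ge4$. W.G. Nowak [15] extended the case $s=3$ to bodies of rotation with flat poles, after subtracting explicit main terms.

**2. Short intervals and statement of the result.** The bound (1.3) allows (1.2) to fail throughout very long stretches of $t$. To approach (1.2), one has to shorten the range of integration.

In the plane this was done by M. Huxley [10], who showed that $\int_T^{T+1}P_{\mathcal B}^2\ll T\log T$; see also [11], [14]. In higher dimensions, L. Colzani, B. Gariboldi and G. Gigante [4] treated short intervals with an additional average over all translates of the body. For a fixed general body and $s\ge3$, we know of no earlier bound of the conjectured order on intervals of length $T^{1-c}$, for any $c>0$.

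We prove such a bound in every dimension. In dimension four, intervals of length one suffice. From dimension five on, the length may tend to zero.

**Theorem.** *Let $s\ge3$, and put*
$$\vartheta_3=\frac23,\qquad\vartheta_4=0,\qquad\vartheta_s=-1+\frac2{s-1}\quad(s\ge5).$$
*Then, for each $\varepsilon>0$, all $T\ge2$ and all $L$ with $T^{\vartheta_s}\le L\le T$,*
$$\frac1L\int_T^{T+L}P_{\mathcal B}(t)^2\,dt\ll_{\mathcal B,\varepsilon}T^{2s-4+\varepsilon}.\tag{2.1}$$

**Remarks.** 1. In particular, (1.2) holds in *every* interval $[T,T+T^{\vartheta_s}]$, outside a subset of relative measure $O(T^{-\varepsilon})$. The exponent $2s-4$ is best possible. Indeed, for the ball the count is constant on $[\sqrt m,\sqrt{m+1})$, while the volume term grows by $\asymp t^{s-2}$.

2. Since the counting function is monotone, (2.1) with $L=1/T$ is equivalent to (1.2). Our exponents $\vartheta_s$ tend to $-1$ but do not reach it, so the pointwise conjecture is not proved here. We also do not treat flat points.

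3. The proofs of (1.3) count pairs of frequencies and discard their phases. On a short interval there are too many pairs for this. We retain the phases and use Weyl–van der Corput differencing in all directions at once, whereas [13] and [7] difference along single lattice vectors. The difficulty is that the differenced phase may be degenerate, as it is for the ball. For $s\ge4$ we are led to a system of bilinear inequalities, in the spirit of H. Davenport [5] and of the theta-sum estimates in [2], [6]. For $s=3$ we count near-tangencies between central sections and shadow boundaries of $\mathcal B$.

**3. Some auxiliary results.** We take $T$ large and write $e(z)=e^{2\pi iz}$ and $E=T^\varepsilon$. The notation $X\prec Y$ means $X\ll E^cY$, with $c$ depending only on $s$. A quantity is *negligible* if it is $O(T^{-A})$ for every $A$.

Boxes are rectangular, and are centred at $0$ unless stated otherwise. The box $\mathcal K^*$ has the same axes as $\mathcal K$ and reciprocal half-sides, and $\|\cdot\|_{\mathcal K^*}$ is the corresponding norm. A function is *adapted* to a box, possibly translated, if it has bounded support and bounded derivatives of every order once the box is normalized to the unit cube.

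**Lemma 1.** *Let $\Lambda$ be a lattice of determinant $\asymp1$, with dual $\Lambda^*$, and let $\mathcal K$ be a box.*

(a) *A set covered by $N$ translates of $\mathcal K$ contains $\ll N\,\#(\Lambda\cap\mathcal K)$ points of $\Lambda$.*

(b) $\#(\Lambda\cap\mathcal K)\ll\operatorname{vol}(\mathcal K)\,\#(\Lambda^*\cap\mathcal K^*)$.

(c) *If $f$ is adapted to a translate of $\mathcal K$, then for all $z_0,\theta$ and $A$,*
$$\sum_{z\in\Lambda+z_0}f(z)e(\theta\cdot z)\ll\operatorname{vol}(\mathcal K)\sum_{h\in\Lambda^*}(1+\|h-\theta\|_{\mathcal K^*})^{-A}.$$

(d) *Let $f$ have compact support, with $\partial^\alpha f\ll X^{|\alpha|}$ for all $\alpha$. Suppose that, on this support, $|\nabla F|\ge ZX$ and $\partial^\alpha F\ll ZX^{|\alpha|}$ for $|\alpha|\ge2$, where $F$ is real. Then $\int f\,e(F)\ll Z^{-A}\operatorname{vol}(\operatorname{supp}f)$.*

**Proof.** For (a), cover the set by $O(N)$ translates of $\frac12\mathcal K$ and take differences of points in each. Parts (b) and (c) follow from Poisson's formula. For (b), apply it to a majorant of $1_{\mathcal K}$ whose Fourier transform is supported in $\mathcal K^*$. Part (d) is repeated integration by parts. ∎

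**Lemma 2.** *Let $n\ge3$, and let $\Lambda$ range over a compact set of lattices in $\mathbb R\times\mathbb R^n$. Let $\mathcal C,\mathcal C'$ be translates of $[0,1]\times[0,B]^n$, where $B\ge1$. Then there are $O(EB^{2n-2})$ pairs $(q,w)\in\Lambda\cap\mathcal C$, $(q',w')\in\Lambda\cap\mathcal C'$ with $|w\cdot w'|\le E$.*

**Proof.** Fix $0<c\le1$ such that all nonzero vectors of $\Lambda$ and $\Lambda^*$ have length at least $3c$. For $v\in\mathbb R^n$ with $|v|\ge c$, let $\mathcal T(v)$ be a box with half-sides $1$ in the $q$-direction, $|v|$ along $v$, and $1/|v|$ in the remaining directions. Put $N_\Gamma(v)=\#(\Gamma\cap\mathcal T(v))$. For $U=c,2c,4c,\dots$ define
$$F(U)=U^{-n}\max_{\Gamma,\Gamma'\in\{\Lambda,\Lambda^*\}}\ \sum_{\substack{(q,v)\in\Gamma'\\|q|\le1,\ U\le|v|<2U}}N_\Gamma(v).$$
We first show that $F(U)\ll1$.

Consider a term with $N=N_\Gamma(v)\ge N_0$, where $N_0$ is a large constant. Cut $\mathcal T(v)$ into fewer than $N$ pieces, each of length $O(U/N)$ along $v$, of length at most $c$ in $q$, and of diameter at most $c^2/|v|$ in the other directions. Two points of $\Gamma$ lie in one piece. Their difference $(q_0,v_0)$ satisfies
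$$|q_0|\le1,\qquad c\le|v_0|\ll U/N,\qquad|v_0\wedge v|\le1.$$
If $U_0\le|v_0|<2U_0$, then $N\ll U/U_0$ and $U_0\ll U/N_0$.

For given $v_0$, the possible $(q,v)$ lie in $O(U/U_0)$ translates of $\mathcal T(v_0)$. By Lemma 1(a), their number is $\ll(U/U_0)N_{\Gamma'}(v_0)$. Hence
$$F(U)\ll N_0+\sum_{U_0\ll U/N_0}(U_0/U)^{n-2}F(U_0),$$
with constants independent of $N_0$. Since $n\ge3$, taking $N_0$ large and using induction gives $F(U)\ll1$.

Now split the range of $w\cdot w'$ into $O(E)$ unit intervals. Take differences, first in $(q',w')$ and then in $(q,w)$. It remains to show that there are $O(B^{2n-2})$ pairs with
$$|q|,|q'|\le1,\qquad|w|,|w'|\ll B,\qquad|w\cdot w'|\le2.$$
Those with $|w|<c$ number $O(B^n)$. If $U\le|w|<2U$, Lemma 1(b) and (a) bound the number of $(q',w')$ by $O(B^{n-1}U^{-1}N_{\Lambda^*}(w))$. Summing over $(q,w)$ gives $O(B^{n-1}U^{n-1})$. Summing over $U\ll B$ completes the proof. ∎

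For a symmetric trilinear form $C$ on $\mathbb R^n$, we regard $C(w,w')$ as a vector and $C(w)$ as a symmetric matrix. Let $\mathcal D$ be the space of the forms
$$C_\ell(w,w')=(\ell\cdot w)w'+(\ell\cdot w')w+(w\cdot w')\ell\qquad(\ell\in\mathbb R^n).$$
In our application, the class of $C$ modulo $\mathcal D$ measures how far the boundary is from a quadric.

**Lemma 3A.** *Let $n\ge3$, $C\perp\mathcal D$, $\|C\|=1$ and $0<\eta\le\frac12$. The orthonormal bases $(u_1,\dots,u_n)$ with $|C(u_1,u_2,u_i)|\le\eta$ for all $i\ge3$ form a set of Haar measure $O(\eta\log(1/\eta))$, uniformly in $C$.*

**Proof.** By compactness it suffices to work near a fixed form $C$ and a fixed basis. Parametrize nearby bases by $\exp X$, with $X$ skew-symmetric, and let $G_i(X)$ be the corresponding value of $C(u_1,u_2,u_i)$. The assertion is clear if some $G_i$ or $\nabla G_i$ is nonzero at $0$. Otherwise, for all $i,j\ge3$,
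$$C_{12i}=0,\qquad C_{11i}=C_{22i},\qquad C_{1ij}=\delta_{ij}C_{122},\qquad C_{2ij}=\delta_{ij}C_{112}.$$
Put $C'=C-C_\ell$, where $\ell_1=C_{122}$, $\ell_2=C_{112}$ and $\ell_i=C_{11i}$. This leaves every $G_i$ unchanged, and $C'\ne0$. The only components of $C'$ that can be nonzero are $C'_{111}$, $C'_{222}$ and those with all indices at least $3$. Thus the quadratic part of $G_i$ is
$$C'_{111}X_{12}X_{1i}+C'_{222}X_{21}X_{2i}+\sum_{a,b\ge3}C'_{abi}X_{a1}X_{b2}.$$
It contains no squares, and it is nonzero for some $i$. So this $G_i$ has a nondegenerate saddle on some coordinate plane. By the Morse lemma with parameters, it takes the form $x_1x_2+\text{const}$ on all nearby parallel planes and for all nearby $C$. This gives the stated bound. ∎

**Lemma 3B.** *Let $n\ge3$, $C\perp\mathcal D$, $\|C\|\le2$ and $0<\eta\le\frac12$. The points $(q,w,q',w')$ of a fixed ball in $\mathbb R^{2n+2}$ which satisfy*
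$$|w\cdot w'|\le\eta,\qquad|qw'+q'w-C(w,w')|\le\eta\tag{3.1}$$
*and $|q|+|q'|+\|C\|\ge\frac12$ form a set of volume $O(\eta^4\log^3(1/\eta))$.*

**Proof.** Suppose first that $\|C\|$ is less than a small constant. By symmetry we may assume $|q|\ge\frac15$. The matrix $A=I-C(w)/q$ is close to $I$, and
$$w'=-(q'/q)A^{-1}w+O(\eta).$$
The first inequality in (3.1) then gives $|q'||w|^2\ll\eta$. So the volume is $\ll\eta^{n+1}\int|w|^{-2}dw\ll\eta^4$.

Now let $\|C\|\gg1$, and put $r=|w|$, $r'=|w'|$. For fixed $w,w'$, the admissible $(q,q')$ have area $\ll\eta^2/|w\wedge w'|$. The reciprocal sine of the angle between $w$ and $w'$ is integrable, since $n\ge3$. Hence the range $rr'\le2\eta$ contributes
$$\ll\eta^2\iint_{rr'\le2\eta}(rr')^{n-2}\,dr\,dr'\ll\eta^4\log(1/\eta).$$
For $rr'>2\eta$, write $w=ru_1$ and $w'=r'(u_2\cos\alpha+u_1\sin\alpha)$ in an orthonormal basis. By (3.1), both $\sin\alpha$ and all $C(u_1,u_2,u_i)$ with $i\ge3$ are $O(\eta/(rr'))$. By Lemma 3A, the admissible directions have measure $\ll(\eta/(rr'))^2\log(1/\eta)$. This range therefore contributes
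$$\ll\eta^4\log(1/\eta)\iint_{rr'>2\eta}(rr')^{n-4}\,dr\,dr'\ll\eta^4\log^3(1/\eta).\qquad∎$$

For $s=3$ we need a mean value over rotations. Let $\Omega$ be the manifold of orthonormal pairs $(\omega,u)$ in $\mathbb R^3$, with its invariant measure. Given $W\ge1$, let $\mathcal K(\omega,u)$ be the box with half-sides $W,1,1/W$ along $u,\ \omega\times u,\ \omega$. Put
$$\nu(\omega,u)=\#(\mathbb Z^3\cap\mathcal K(\omega,u)).$$

**Lemma 4.** *Uniformly in $W$, we have $\int_\Omega\nu^2\ll1$. Moreover, $\nu(\omega',u')\asymp\nu(\omega,u)$ whenever $|\omega-\omega'|\ll W^{-2}$ and $|u-u'|\ll W^{-1}$.*

**Proof.** In the second assertion, each box lies in a bounded dilate of the other, so Lemma 1(a) applies.

Let $\lambda_i$ be the successive minima of $\mathcal K(\omega,u)$, and let $\lambda_1^*$ be the first minimum of the dual box, which has the same shape. The theorems of Minkowski and Mahler [3, Ch. VIII] give $\lambda_1\lambda_2\lambda_3\asymp1$ and $\lambda_3\lambda_1^*\asymp1$. Thus
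$$\nu\ll\prod_i(1+\lambda_i^{-1})\ll1+1/\lambda_1+1/\lambda_1^*.$$
For $\delta\le1$, the set where $\lambda_1\le\delta$ has measure
$$\ll\sum_{0<|h|\ll\delta W}\delta^2W^{-1}|h|^{-2}\ll\delta^3.$$
The same holds for $\lambda_1^*$, and the first assertion follows. ∎

**4. Reduction to trigonometric sums.** Let $H(\xi)=\max_{x\in\mathcal B}x\cdot\xi$ be the tac-function of $\mathcal B$. It is smooth and positive for $\xi\ne0$. Its Hessian is positive semidefinite with kernel $\mathbb R\xi$.

Choose an even, nonnegative $\varphi\in C^\infty$ of integral $1$, supported in $\mathcal B\cap(-\mathcal B)$. Put $\delta=E/T$ and
$$\tilde P(t)=t^s\sum_{k\ne0}\widehat{1_{\mathcal B}}(tk)\,\hat\varphi(\delta k).$$
Convexity and Poisson's formula give, for $t\asymp T$,
$$|P_{\mathcal B}(t)|\le|\tilde P(t-\delta)|+|\tilde P(t+\delta)|+O(ET^{s-2}).$$
We insert Hlawka's expansion ([8]; see also [9, §7.7]):
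$$\widehat{1_{\mathcal B}}(\xi)=\sum_{0\le i<s}\Big(b_i(\xi)e(-H(\xi))+\overline{b_i(-\xi)}\,e(H(-\xi))\Big)+O(|\xi|^{-(3s+1)/2}).$$
Here $b_i$ is smooth and homogeneous of degree $-\frac{s+1}2-i$. The error contributes $O(1)$, and the terms with $|k|\gg T$ are negligible.

Use a smooth partition into finitely many cones and into dyadic ranges. Up to conjugation and signed permutations of the coordinates, $\tilde P(t)$ is then a sum of $O(\log T)$ terms of size $O(T^{(s-1)/2}K^{-(s+1)/2}|S(t)|)$, plus $O(1)$, where
$$S(t)=\sum_{k\in\mathbb Z^s}a(k/K)\,e(tH(k)),\qquad1\le K\le T.$$
We write $\xi=(\xi_0,\xi_*)\in\mathbb R\times\mathbb R^n$, with $n=s-1$. The amplitude $a$ is independent of $t$, has bounded derivatives, and is supported where $\xi_0\asymp1$ and $\xi_*\ll1$. We also put $g(y)=H(1,y)$. On bounded sets, $g\asymp1$ and $g''$ is uniformly positive definite.

Let $J(L)$ be the supremum of $L^{-1}\int_I|S|^2$ over all intervals $I\subset[T/2,3T]$ of length $L$. Plainly,
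$$J(L)\ll(1+L'/L)\,J(L')\qquad(0<L,L'\le T).\tag{4.1}$$
The Theorem will therefore follow from
$$J(T^{\vartheta_s})\prec T^{s-3}K^{s+1}.\tag{4.2}$$

Fix an even Schwartz function $\phi\ge0$ with $\phi\ge1$ on $[0,1]$ and $\operatorname{supp}\hat\phi\subset[-1,1]$. We majorize the indicator function of $I=[T_1,T_1+L]$ by $\phi((t-T_1)/L)$. This shows at once that
$$J(L)\ll\#\{(k,k'):\ |k|,|k'|\asymp K,\ |H(k)-H(k')|\le1/L\}.$$
In particular,
$$J(1)\ll K^{2s-1}.\tag{4.3}$$

For $s=3$, apply (1.3) to the polar body $\mathcal B^*=\{H\le1\}$, which is again smooth and positively curved [11, §2]. With $A^*$ its counting function, we obtain
$$J(K)\ll K\int_{|v|\ll K}\big(A^*(v+2/K)-A^*(v)\big)^2dv\prec K^4.\tag{4.4}$$

In the next two sections we prove that
$$J\big((T/K^2)^{1-2/n}\big)\prec TK^{2s-3}\qquad(s\ge4,\ K\ge T^{1/2}),\tag{4.5}$$
$$J(TK^{-1/2})\prec K^4\qquad(s=3,\ K\ge T^{2/3}).\tag{4.6}$$
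Together with (4.1), these imply (4.2), as follows.

- For $s=3$, use (4.4) if $K\le T^{2/3}$, and (4.6) otherwise.
- For $s=4$, use (4.3) if $K\le T^{1/2}$, and (4.5) otherwise.
- For $s\ge5$, the same two estimates give $T^{1-2/n}K^{2s-1}$ and $(T/K)^{2-4/n}TK^{2s-3}$, respectively. Both are admissible, because $2-4/n\le s-4$.

**5. Estimating the sums in dimension at least four.** To prove (4.5), put
$$W=(K^2/T)^{1/n},\qquad V=W^{n-2}.$$
Then $1\le W\le V=o(K)$ and $VW^2=K^2/T$.

*Localization.* Fix $\chi\in C_c^\infty(\mathbb R^s)$ of integral $1$, and put $a_1(\xi)=\xi_0^na(\xi)$. For $j\in\mathbb R$ and $y\in\mathbb R^n$, let
$$S_{j,y}(t)=\sum_ka_1(k/K)\,\chi\Big(\frac{k_0-j}V,\frac{k_*-k_0y}W\Big)e(tH(k)).$$
Then $S=K^nV^{-1}W^{-n}\iint S_{j,y}\,dj\,dy$, and only $j\asymp K$, $y\ll1$ occur.

The frequencies $H(k)$ in $S_{j,y}$ are $jg(y)+O(V)$. So $S_{j,y}$ and $S_{j',y'}$ are orthogonal for the weight $\phi(V(t-T_1))$, unless $|jg(y)-j'g(y')|\ll V$. For given $(j,y)$, this confines $(j',y')$ to a set of measure $O(V)$. Consequently,
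$$J(1/V)\ll\frac{K^{2n}}{VW^{2n}}\sup_{t\asymp T}\iint|S_{j,y}(t)|^2\,dj\,dy+1.\tag{5.1}$$
It suffices to show that the double integral is $\prec KW^{2n-2}$.

*Differencing.* In the coordinates $p=k_0-j$, $w=k_*-k_0y$, we have
$$tH(k)=t(j+p)\,g\Big(y+\frac w{j+p}\Big)=\text{affine}+\frac t{2j}\,g''(y)[w,w]+R(p,w).$$
By Taylor's formula, $R$ and all its derivatives with respect to $(p/V,w/W)$ are $O(TVW^2/K^2)=O(1)$. Thus $e(R)$ can be absorbed into an amplitude adapted to the box $\mathcal K$ with half-sides $V,W,\dots,W$.

The differences of the points of summation lie in the lattice
$$\Lambda_y=\{(p,\,l_*-py):\ (p,l_*)\in\mathbb Z^s\}.$$
We square and apply Lemma 1(c). Up to a negligible error,
$$|S_{j,y}|^2\ll VW^n\sum_{\substack{(p,w)\in\Lambda_y\\p\ll V,\ w\ll W}}\#\Big\{h\in\Lambda_y^*:\ h-\Big(0,\frac tjg''(y)w\Big)\in E\mathcal K^*\Big\}.$$
Choose an even $\psi\in C_c^\infty(\mathbb R^s)$ with $\hat\psi\ge0$ and $\hat\psi\ge1$ on $[-1,1]^s$. Majorize the inner count by means of $\hat\psi$, and the outer range by a smooth cutoff $\psi_1\ge0$. Poisson's formula gives, again up to a negligible error,
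$$|S_{j,y}|^2\ll E^s\sum_{(p,l_*),\,(p',l_*')\in\mathbb Z^s}\psi_1\Big(\frac pV,\frac wW\Big)\psi\Big(\frac{Ep'}V,\frac{Ew'}W\Big)e\Big(\frac tj\Phi(y)\Big).$$
Here $w=l_*-py$, $w'=l_*'-p'y$ and $\Phi(y)=g''(y)[w,w']$. The right-hand side is nonnegative, so we may integrate it against smooth majorants in $j/K$ and $y$.

For a fixed term, put
$$M=\max\Big(\sqrt{(|p|+W)(|p'|+W)},\ |p|/W,\ |p'|/W\Big).$$
On the support, all derivatives of $\Phi$ are $O(M^2)$, and those of the amplitude are $O((EM)^{|\alpha|})$. Insert a smooth cutoff in $\nabla\Phi/(E^2M)$. The part with $|\nabla\Phi|\ge E^2M$ is negligible by Lemma 1(d), applied with $X=EM$ and $Z=Et/j\gg E$. In the remaining part, the integral over $j$ is negligible unless $|\Phi(y)|\le E$.

We have
$$\nabla\Phi=g'''(y)[w,w',\cdot]-g''(y)(pw'+p'w).$$
Replace $w,w'$ by their images under $g''(y)^{1/2}$, keeping the same letters. We arrive at
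$$\iint|S_{j,y}|^2\,dj\,dy\prec K\int_{y\ll1}\mathcal N(y)\,dy,\tag{5.2}$$
where $\mathcal N(y)$ counts the pairs with $p,p'\ll V$ and $w,w'\ll W$ such that
$$|w\cdot w'|\le E,\qquad|pw'+p'w-C(w,w')|\ll E^2M.\tag{5.3}$$
Here $C$ is a bounded symmetric trilinear form depending on $y$. We must prove that $\int\mathcal N\prec W^{2n-2}=VW^n$. Let $c_1$ be a large constant.

*Pairs with $\max(|p|,|p'|)>c_1W$.* By symmetry assume $|p|\ge|p'|$, and put $\tau=M/|p|$. Then $\tau\ll1$, $M\ge|p'|$ and $|p'/p|\le\tau^2$. The matrix $A=I-C(w)/p$ is close to $I$, and
$$Aw'=-(p'/p)w+O(E^2\tau).$$
Taking the scalar product with $w'$ gives $|w'|^2\ll E\tau^2+E^2\tau|w'|$. Hence
$$|w'|\prec\tau,\qquad|p'||w|\prec M.$$
The pairs with $p'=0$ contribute $\prec VW^n$.

Fix $p$ and $p'\ne0$. For each $y$, the number of $l_*$ is $\prec\min(W,M/|p'|)^n$. The number of $l_*'$, integrated over $y$, is $\prec\tau^n$. If $M=|p|/W$, the product of these bounds is at most $1$. Otherwise it is at most
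$$(M^2/|pp'|)^n\ll1+(W/|p'|)^n.$$
Summing over $p$ and $p'$ gives $\prec V^2+VW^n\ll VW^n$.

*Pairs with $|p|,|p'|\le c_1W$.* Here $M\ll W$, and we keep $y$ fixed. Write $C=C_\ell+C_0$ with $C_0\perp\mathcal D$, and put $q=p-\ell\cdot w$, $q'=p'-\ell\cdot w'$. The points $(q,w)$ belong to a lattice in a fixed compact set, and (5.3) implies
$$|w\cdot w'|\le E,\qquad|qw'+q'w-C_0(w,w')|\ll E^2W.$$
Sort the solutions by the dyadic number $Q\ll W$ for which
$$Q\le1+|q|+|q'|+W\|C_0\|<2Q.$$
Tile $\mathbb R\times\mathbb R^n$ by translates of $[0,1]\times[0,B]^n$, where $B=\max(1,W/Q)$.

Suppose that a pair of tiles contains a solution belonging to $Q$. Then all its real points satisfy $|w\cdot w'|\ll EBW$. They also satisfy the second inequality with a larger constant, because $QB\ll W$ and $\|C_0\|B\ll1$.

Divide $q,q'$ by $Q$ and $w,w'$ by $W$. The rescaled points satisfy (3.1) with the form $(W/Q)C_0$ and with $\eta\asymp E^2/Q$. If $Q\ge E^3$, the other hypotheses of Lemma 3B hold as well, so these points fill a volume $\prec Q^{-4}$. For $Q<E^3$ this bound is trivial.

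A rescaled pair of tiles has volume $\asymp Q^{-2n-2}$. So only $\prec Q^{2n-2}$ pairs of tiles contain solutions. By Lemma 2, each contains $\prec(W/Q)^{2n-2}$ solutions. Summing over $Q$ gives $\prec W^{2n-2}$.

In view of (5.1) and (5.2), this proves (4.5).

**6. Estimating the sums in dimension three.** To prove (4.6), put
$$W=K^{1/2},\qquad L=T/W,\qquad\text{so that}\quad W\le L\le K.$$

*Differencing.* We now localize in $y$ only. With $\chi\in C_c^\infty(\mathbb R^2)$ of integral $1$, we have $S=(K/W)^2\int S_y\,dy$, where
$$S_y(t)=\sum_ka_1(k/K)\,\chi\big((k_*-k_0y)/W\big)e(tH(k)).$$
Apply Cauchy's inequality in $y$, expand the square, and integrate in $y$ and in $t$.

Two points $k$ and $k+l$ contribute only if $l=l_0(1,y)+O(W)$ for some $y\ll1$ with $k=k_0(1,y)+O(W)$, and if $|H(k+l)-H(k)|\le1/L$. The last difference is $l_0g(y)+O(W)$, so $l\ll W$. Therefore
$$J(L)\ll K\Big(K^3+\sup_{T_1}\sum_{0<|l|\ll W}|\Sigma_l|\Big),\tag{6.1}$$
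where
$$\Sigma_l=\sum_{\xi\in\mathbb Z^3+l/2}f_l(\xi)\,\hat\phi(L\Delta(\xi))\,e(T_1\Delta(\xi)),\qquad\Delta(\xi)=H(\xi+l/2)-H(\xi-l/2).$$
The amplitude $f_l$ is $(K/W)^2$ times the $y$-integral of the product of the two amplitudes. It is supported where $|\xi|\asymp K$. The substitution $z=(k_*-k_0y)/W$ shows that $\partial^\alpha f_l\ll K^{-|\alpha|}$.

For $\omega\in S^2$, let $x(\omega)=\nabla H(\omega)$ be the boundary point with outer normal $\omega$. The set
$$\Gamma_l=\{\omega\in S^2:\ l\cdot x(\omega)=0\}$$
is a smooth closed curve, uniformly in $l$. Near it, $\nabla^2H(\omega)l$ has length $\asymp|l|$, and we denote its direction by $u_l(\omega)$. On $\Gamma_l$, this vector is tangent to $S^2$ and normal to $\Gamma_l$. With $\sigma$ the arc length, we claim that
$$\Sigma_l\prec\frac{K^2}{|l|}\int_{\Gamma_l}\nu(\omega,u_l(\omega))\,d\sigma.\tag{6.2}$$

*Proof of (6.2).* Put $U=|l|$ and $b=K/(LU)$. Then
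$$1/W\ll b\le W/U,\qquad TU/K^2=1/(bW)\ll1.$$
The function $\Delta_0(\xi)=l\cdot\nabla H(\xi)$ is homogeneous of degree $0$. Since $U^2\ll K$, Taylor's formula gives
$$\partial^\alpha\Delta_0\ll UK^{-|\alpha|},\qquad\partial^\alpha(\Delta-\Delta_0)\ll UK^{-1-|\alpha|}.\tag{6.3}$$
So the directions of the points $\xi$ occurring in $\Sigma_l$ lie within $O((b+1)/K)$ of $\Gamma_l$. Let $\sigma(\xi)$ be the parameter of the nearest point of the curve.

We insert smooth windows of integral $1$ in the variables $K(\sigma(\xi)-\sigma)$ and $(|\xi|-r)/W$. This gives
$$\Sigma_l=\frac KW\iint\Sigma_l(\sigma,r)\,d\sigma\,dr,\qquad r\asymp K.\tag{6.4}$$
Fix $\sigma$, with corresponding point $\omega\in\Gamma_l$, and put $u=u_l(\omega)$. Write
$$\xi=r\omega+z_1u+z_2(\omega\times u)+z_3\omega.$$
The summand of $\Sigma_l(\sigma,r)$ is supported in the region $z_1\ll b+1$, $z_2\ll1$, $z_3\ll W$.

Both $\Delta_0$ and $\partial_2\Delta_0$ vanish on the ray through $\omega$. By (6.3), throughout this region we have $\partial_1\Delta\asymp U/K$ and
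$$\partial^\alpha\Delta\ll(b+1)UK^{-1-|\alpha|}\qquad\text{if }\alpha_1=0,\ \alpha_2\le1.$$
Using (6.3) for all other $\alpha$, we find that
$$L\partial_1\Delta\asymp\frac1b,\qquad L\partial_2\Delta,\ L\partial_3\Delta\ll\frac1W,\qquad T\partial^\alpha\Delta\ll b^{-\alpha_1}W^{-\alpha_3}\quad(|\alpha|\ge2).\tag{6.5}$$

Let $\xi(r)=r\omega+\zeta(r)u$ be the zero of $\Delta$ with $\zeta(r)\ll1$. Implicit differentiation gives $\zeta'(r)\ll1/K$. Put $\theta(r)=T_1\nabla\Delta(\xi(r))$.

By (6.5), the summand equals $e(\theta(r)\cdot\xi)$ times a function adapted to $\xi(r)+\mathcal K$, where $\mathcal K$ now has half-sides $b,1,W$ in $z_1,z_2,z_3$. The window in $\sigma(\xi)$ has the required smoothness because $\sigma(\xi)=\sigma$ on the plane $z_2=0$. Lemma 1(c) yields, up to a negligible error,
$$\Sigma_l(\sigma,r)\ll bW\,\#\{h\in\mathbb Z^3:\ h-\theta(r)\in E\mathcal K^*\}.\tag{6.6}$$

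Next, $\nabla\Delta_0(r\omega)=\gamma u/r$ with $\gamma\asymp U$. Together with (6.3), this gives
$$\theta'(r)=-T_1\gamma r^{-2}\big(u+O(1/K)\big).$$
Thus $\theta(r)$ moves with speed $\asymp1/(bW)$, in a direction that differs from $-u$ by $O(W^{-2})$. This has two consequences.

- Each $h$ is counted in (6.6) for a set of $r$ of measure $O(EW)$.
- The path of $\theta$ has length $O(W/b)$, and each piece of length $W$ stays within $O(1/W)$ of a line parallel to $u$. Since $1/b\ll W$, all the $h$ that occur lie in $\prec1+1/b$ translates of $\mathcal K(\omega,u)$.

By Lemma 1(a),
$$\int|\Sigma_l(\sigma,r)|\,dr\prec W^2(1+b)\,\nu(\omega,u).$$
As $1+b\ll W/U$, this and (6.4) prove (6.2).

*Summation over $l$.* Define
$$\Omega_l=\{(\omega,u)\in\Omega:\ \operatorname{dist}(\omega,\Gamma_l)\le W^{-2},\ |u-u_l(\omega)|\le W^{-1}\}.$$
By the second part of Lemma 4, the integral in (6.2) is $\ll W^3\int_{\Omega_l}\nu$.

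Since $x(\omega)\cdot\omega>0$, the matrix $\nabla^2H(\omega)$ maps $x(\omega)^\perp$ isomorphically onto $\omega^\perp$. Let $v$ be the unit vector of $x(\omega)^\perp$ whose image is a positive multiple of $u$. Then
$$\Psi(\omega,u)=\big(x(\omega)/|x(\omega)|,\ v\big)$$
is a diffeomorphism of $\Omega$ that depends only on $\mathcal B$.

If $(\omega,u)\in\Omega_l$, then $l\cdot x(\omega)\ll|l|W^{-2}$, and $l$ makes an angle $O(1/W)$ with $v$. So the multiples $ml$ with $1\le m\le1+W/|l|$ all lie in a bounded dilate of $\mathcal K(\Psi(\omega,u))$. By the divisor bound, each lattice point arises in $\prec1$ ways as such a multiple. Hence
$$\sum_{0<|l|\ll W}|l|^{-1}1_{\Omega_l}\prec W^{-1}\,\nu\circ\Psi.$$
Cauchy's inequality and Lemma 4 now give
$$\sum_{0<|l|\ll W}|\Sigma_l|\prec K^2W^2\int_\Omega\nu\cdot(\nu\circ\Psi)\ll K^3.$$
By (6.1), this proves (4.6), and with it the Theorem. ∎

**7. Concluding remark.** Section 5 also gives a bound on unit intervals in dimension three:
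$$\int_T^{T+1}P_{\mathcal B}(t)^2\,dt\ll T^{5/2+\varepsilon}.\tag{7.1}$$
The corresponding exponent $5/4$ lies below the pointwise exponents quoted in Section 1, even the one for the ball.

For $K\le T^{1/2}$, (4.3) gives $T^2K^{-4}J(1)\ll T^{5/2}$. For larger $K$, take $n=2$ and $V=W=(K^2/T)^{1/3}$. The derivation of (5.1)–(5.3) remains valid.

Surround each solution of (5.3) by a unit cube and rescale by $W$. Then $\mathcal N(y)$ is at most $O(W^6)$ times the volume of the set (3.1), with $\eta\asymp E^2/W$. For fixed $w,w'$, the admissible $(q,q')$ have area $\ll\min(1,\eta^2/|w\wedge w'|)$. Integrating this over $|w\cdot w'|\le\eta$ in polar coordinates gives $\prec\eta^3$.

Thus $\mathcal N(y)\prec W^3$ and $J(1)\prec K^5/W^2$. It follows that
$$T^2K^{-4}J(1)\prec T^{8/3}K^{-1/3}\le T^{5/2},$$
and the reduction of Section 4 yields (7.1). ∎
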